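\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\mcal}{\mathcal}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}

\begin{document}
\title[A product resonator for quadratic $L$-functions]{A product resonator for large values of quadratic Dirichlet $L$-functions over $\mathbb{F}_q[t]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Darbar and Maiti that, for fixed odd $q$ and $\epsilon\in(0,1/2)$,
\[
\max_{P\in\mcal{P}_{2g+1}}|L(1/2,\chi_P)|\ge\exp\left(\left(\sqrt{(1/2-\epsilon)\ln q}+o(1)\right)\sqrt{\frac{g\ln\ln g}{\ln g}}\right),
\]
the maximum being over monic irreducible $P\in\mathbb{F}_q[t]$ of degree $2g+1$. The resonator is an untruncated product of linear forms in disjoint sets of primes, so every sum to be estimated factors into elementary pieces.
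\end{abstract}

\maketitle

\section{Introduction}
How large can an $L$-function be on the critical line? Farmer, Gonek and Hughes \cite{FGH} predict an answer for each symmetry type. The known lower bounds are much smaller, and the best of them rest on a rather delicate combinatorial construction. In this note we replace that construction, for one symplectic family, by an explicit product. We write $\ln_j$ for the $j$-fold iterated natural logarithm and $\log$ for the logarithm to base $q$.

\subsection{Unitary family}
Soundararajan's resonance method \cite{Sound} detects large values by averaging against the square of a Dirichlet polynomial, the resonator. Aistleitner \cite{Ais} showed that the resonator may be very long if it has few terms. Bondarenko and Seip \cite{BS1,BS2} then proved that
\[
\max_{0\le t\le T}|\zeta(1/2+it)|\ge\exp\left((c+o(1))\sqrt{\frac{\ln T\ln_3T}{\ln_2T}}\right)
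\]
with $c=1$. De la Bret\`eche and Tenenbaum \cite{BT} reached $c=\sqrt2$ by optimizing GCD sums, and their construction was carried over to $\mathbb{F}_q[t]$ in \cite{DLV}.

\subsection{Symplectic family}
Let $q$ be an odd prime power and let $\mcal{P}_n$ be the set of primes (monic irreducible polynomials) of degree $n$ in $\mathbb{F}_q[t]$. For a prime $P$, let $\chi_P(f)=\bigl(\frac fP\bigr)$ be the quadratic residue symbol. Darbar and Maiti \cite[Theorem 1]{DM} obtained a bound of Bondarenko--Seip type for these characters. Their theorem is the one we reprove.

\begin{theorem}\label{main}
Fix an odd prime power $q$ and $\epsilon\in(0,1/2)$. As $g\to\infty$,
\[
\max_{P\in\mcal{P}_{2g+1}}|L(1/2,\chi_P)|\ge\exp\left(\left(\sqrt{(1/2-\epsilon)\ln q}+o(1)\right)\sqrt{\frac{g\ln_2g}{\ln g}}\right).
\]
\end{theorem}

\begin{remark}
Two recent papers improve the constant by adapting the GCD sums of \cite{BT}. Dong and Liu \cite{DL} obtain $\sqrt{2\ln q}$, as a special case of a result for global function fields. Hossain \cite{H} states a still larger constant, which we do not recover. Remarks \ref{even} and \ref{double}, placed after the proof and not needed for it, show that our argument also covers even degrees and can be adjusted to give $\sqrt{2\ln q}$.
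\end{remark}

\subsection{Essence of the paper}
The resonators in \cite{DM,DL,H} are supported on polynomials with a restricted number of prime factors in each of several ranges. This restriction destroys multiplicativity within a range, and most of the work goes into dealing with it. In \cite{DM} one counts the restricted support with binomial coefficients, proves by a large deviation estimate that the restriction loses little, and uses Rankin's trick to discard long divisors. In \cite{DL,H} one estimates both the size of the support and the GCD sum over it.

We instead cut the primes of each relevant degree into many disjoint \emph{packets} $B$, and take
\begin{equation}\label{R}
R(\chi_P)=\prod_B\frac1{\sqrt2}\Bigg(1+\frac1{\sqrt{|B|}}\sum_{Q\in B}\chi_P(Q)\Bigg).
\end{equation}
Each term contains at most one prime from each packet, so $R$ is sparse as it stands and no restriction has to be imposed. A packet of $b$ primes of degree $n$ multiplies the main term by at least $1+\sqrt{b/q^n}$ and the sum of the coefficients of $R^2$ by at most $2b$. Both facts are read off from the square of a single factor. All that is left is to sum the harmonic series.

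We are not aware of an earlier use of \eqref{R}, but the other ingredients are borrowed. The range of degrees, and the proportions $1/j^2$ in which the packets are allotted to them, come from Bondarenko and Seip \cite{BS1}. Untruncated Euler products have served as resonators away from the critical line, for instance in \cite{AMM}. The use of the first moment with the Weil bound follows \cite{DM}. The observation that long divisors can be absorbed trivially in the error term appears in \cite{H}.

\section{Preliminaries and Lemmas}
Implied constants may depend on $q$ and $\epsilon$, and $g$ is large. The only results used without proof are the classical facts \eqref{ppt}--\eqref{fe}, for which see \cite[Chapters 2--5]{Ros} and \cite[Section 2]{Rud}.

\subsection{Basic facts on \texorpdfstring{$\mathbb{F}_q[t]$}{Fq[t]}}
Let $\mcal{M}$ be the set of monic polynomials; the letters $f$ and $h$ always denote elements of $\mcal{M}$. We write $d(f)$ for the degree and $|f|=q^{d(f)}$. The square-free part of $h$ is the unique square-free $h_0\in\mcal{M}$ such that $hh_0$ is a square. The Prime Polynomial Theorem reads
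\begin{equation}\label{ppt}
|\mcal{P}_n|=q^n/n+O(q^{n/2}/n).
\end{equation}

\subsection{Quadratic characters and their \texorpdfstring{$L$}{L}-functions}
Quadratic reciprocity relates $\chi_P$ to the Jacobi symbol:
\begin{equation}\label{rec}
\chi_P(h)=(-1)^{\frac{q-1}2d(h)d(P)}\Big(\frac Ph\Big).
\end{equation}
If $h$ is not a square, then $\bigl(\frac{\cdot}{h}\bigr)$ is a non-principal character modulo $h$. By Weil's Riemann hypothesis for curves, its $L$-function has the form
\begin{equation}\label{rh}
\prod_{Q\text{ prime}}\Big(1-\Big(\frac Qh\Big)u^{d(Q)}\Big)^{-1}=\prod_{i=1}^{d(h)-1}(1-\alpha_iu),\qquad|\alpha_i|\le\sqrt q.
\end{equation}
Finally, put $\mcal{L}(u,\chi_P)=\sum_f\chi_P(f)u^{d(f)}$ and $L(s,\chi_P)=\mcal{L}(q^{-s},\chi_P)$. For $P\in\mcal{P}_{2g+1}$, the series $\mcal{L}$ is a polynomial of degree $2g$, and
\begin{equation}\label{fe}
\mcal{L}(u,\chi_P)=(qu^2)^g\,\mcal{L}\big(1/(qu),\chi_P\big).
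\end{equation}

\subsection{The resonator over function fields}
Put
\[
\theta=\tfrac12-\epsilon,\qquad D=\lfloor\log(g\ln g)\rfloor,\qquad J=\lfloor\ln g/\ln_2g\rfloor,
\]
and for $1\le j\le J$ let
\[
k_j=\left\lceil\frac{\theta g}{j^2\ln_2g}\right\rceil,\qquad b_j=\left\lfloor\frac{|\mcal{P}_{D+j}|}{k_j}\right\rfloor.
\]
Then $\sum_{j\le J}1/j\sim\ln_2g$ and $q^D\asymp g\ln g$. Uniformly in $j\le J$ we have $D+j\sim\log g$ and, by \eqref{ppt},
\begin{equation}\label{sizes}
k_j\sim\frac{\theta g}{j^2\ln_2g},\qquad b_j\sim\frac{q^{D+j}}{k_j\log g}\asymp q^jj^2\ln_2g.
\end{equation}
Rounding is harmless here because both quantities tend to infinity uniformly.

For each $j\le J$ choose any $k_j$ pairwise disjoint subsets of $\mcal{P}_{D+j}$, each with $b_j$ elements. These are the packets, and $R(\chi_P)$ is defined by \eqref{R}. Squaring and multiplying out gives a finite sum
\[
R(\chi_P)^2=\sum_hw(h)\chi_P(h),
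\]
whose coefficients $w(h)\ge0$ do not depend on $P$. Every $h$ that occurs has
\begin{equation}\label{deg}
d(h)\le2\sum_{j\le J}k_j(D+j)\ll g\ln g.
\end{equation}
Since the packets are disjoint, every multiplicative function $F$ on $\mcal{M}$ satisfies
\begin{equation}\label{factor}
\sum_hw(h)F(h)=\prod_B\Bigg(\frac12+\frac1{\sqrt{|B|}}\sum_{Q\in B}F(Q)+\frac1{2|B|}\sum_{Q,Q'\in B}F(QQ')\Bigg).
\end{equation}

\begin{lemma}\label{res}
As $g\to\infty$,
\begin{gather*}
\textup{(i)}\ \ \sum_{h=\square}w(h)=1,\qquad\qquad\textup{(ii)}\ \ \sum_hw(h)\le q^{(\theta+o(1))g},\\
\textup{(iii)}\ \ \sum_h\frac{w(h)}{\sqrt{|h_0|}}\ge\exp\left(\left(\sqrt{\theta\ln q}+o(1)\right)\sqrt{\frac{g\ln_2g}{\ln g}}\right).
\end{gather*}
\end{lemma}

\begin{proof}
We apply \eqref{factor} three times.

(i) Let $F$ be the indicator function of the squares. Only the constant term and the terms $Q=Q'$ survive, so each factor is $\frac12+\frac12=1$.

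(ii) Let $F=1$. The factor of $B$ is $\frac12(1+\sqrt{|B|})^2\le2|B|$. Hence, by \eqref{sizes},
\[
\log\sum_hw(h)\le\sum_{j\le J}k_j\log(2b_j)\sim\frac{\theta g}{\ln_2g}\sum_{j\le J}\frac{j+O(\ln j+\ln_3g)}{j^2}\sim\theta g.
\]

(iii) Let $F(h)=|h_0|^{-1/2}$, and drop the terms $Q\ne Q'$. The factor of a packet in $\mcal{P}_{D+j}$ is then at least $1+x_j$, where $x_j=\sqrt{b_j/q^{D+j}}$. By \eqref{sizes}, $x_j\sim(k_j\log g)^{-1/2}\to0$ uniformly in $j$. So the natural logarithm of the sum in (iii) is at least
\[
\sum_{j\le J}k_j\ln(1+x_j)\sim\sum_{j\le J}\sqrt{\frac{k_j}{\log g}}\sim\sqrt{\frac{\theta g}{\ln_2g\,\log g}}\,\sum_{j\le J}\frac1j\sim\sqrt{\frac{\theta g\ln_2g}{\log g}}.
\]
As $\log g=\ln g/\ln q$, this is the assertion.
\end{proof}

The next two lemmas are standard (compare \cite{Rud} and \cite{AK}), and we include their short proofs. Angle brackets denote the average over $P\in\mcal{P}_{2g+1}$.

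\begin{lemma}[Weil bound]\label{weil}
For every $h\in\mcal{M}$,
\[
\avg{\chi_P(h)}=\mathbf{1}_{h=\square}+O\big(q^{-g}d(h)\big).
\]
\end{lemma}

\begin{proof}
Let $n=2g+1$, so that $|\mcal{P}_n|\asymp q^n/n$. If $h$ is a square, then $\chi_P(h)=1$ except for the at most $d(h)/n$ primes $P\in\mcal{P}_n$ dividing $h$. If $h$ is not a square, take logarithms in \eqref{rh} and compare coefficients of $u^n$:
\[
\sum_{m\mid n}m\sum_{Q\in\mcal{P}_m}\Big(\frac Qh\Big)^{n/m}=-\sum_i\alpha_i^n.
\]
The right side is $O(d(h)q^{n/2})$, and the terms with $m<n$ contribute $O(q^{n/2})$ by \eqref{ppt}. By \eqref{rec}, the term $m=n$ equals $\pm n|\mcal{P}_n|\avg{\chi_P(h)}$.
\end{proof}

\begin{lemma}[Approximate Functional Equation]\label{afe}
There are weights $a(f)\in[1,2]$, independent of $P\in\mcal{P}_{2g+1}$, such that
\[
L(1/2,\chi_P)=\sum_{d(f)\le g}\frac{a(f)\chi_P(f)}{\sqrt{|f|}}.
\]
\end{lemma}

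\begin{proof}
Put $c_n=q^{-n/2}\sum_{d(f)=n}\chi_P(f)$. Equation \eqref{fe} says that $c_n=c_{2g-n}$. Hence $L(1/2,\chi_P)=\sum_{n=0}^{2g}c_n=c_g+2\sum_{n<g}c_n$.
\end{proof}

\section{Proof of the Theorem}
Let
\[
\mcal{S}_1=\avg{R(\chi_P)^2},\qquad\mcal{S}_2=\avg{L(1/2,\chi_P)R(\chi_P)^2}.
\]
Since $\sum_{d(f)\le g}|f|^{-1/2}\ll q^{g/2}$, Lemmas \ref{weil} and \ref{afe} give, for every $h$,
\[
\avg{L(1/2,\chi_P)\chi_P(h)}=\sum_{\substack{d(f)\le g\\ fh=\square}}\frac{a(f)}{\sqrt{|f|}}+O\big(q^{-g/2}(g+d(h))\big).
\]
The sum on the right is at least $|h_0|^{-1/2}-q^{-g/2}$. Indeed, if $d(h_0)\le g$ it contains the term $f=h_0$, and otherwise this lower bound is negative. Multiplying by $w(h)$, summing over $h$ and using \eqref{deg}, we get
\[
\mcal{S}_2\ge\sum_h\frac{w(h)}{\sqrt{|h_0|}}-O\Big(q^{-g/2}g\ln g\sum_hw(h)\Big).
\]
In the same way, Lemma \ref{weil} and Lemma \ref{res}(i) give
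\[
\mcal{S}_1=1+O\Big(q^{-g}g\ln g\sum_hw(h)\Big).
\]
Both error terms are $o(1)$ by Lemma \ref{res}(ii), because $\theta<1/2$. As $R(\chi_P)^2\ge0$, Lemma \ref{res}(iii) now yields
\[
\max_{P\in\mcal{P}_{2g+1}}|L(1/2,\chi_P)|\ge\frac{\mcal{S}_2}{\mcal{S}_1}\ge\exp\left(\left(\sqrt{\theta\ln q}+o(1)\right)\sqrt{\frac{g\ln_2g}{\ln g}}\right).
\]
This proves Theorem \ref{main}.\qed

\begin{remark}[Even degree]\label{even}
It is suggested in \cite{DM,H} that a lack of positivity obstructs the case $P\in\mcal{P}_{2g+2}$. In fact positivity persists. Here it is $\mcal{L}(u,\chi_P)/(1-u)$ that has degree $2g$ and satisfies \eqref{fe} (see \cite[Section 2]{Rud}), and its coefficient of $u^n$ is $\sum_{d(f)\le n}\chi_P(f)$. The proof of Lemma \ref{afe} therefore gives
\[
L(1/2,\chi_P)=\sum_{m\in\{g-1,g\}}\ \sum_{d(f)\le m}\big(|f|^{-1/2}-q^{-(m+1)/2}\big)\chi_P(f).
\]
Thus Lemma \ref{afe} holds with $1-q^{-1/2}\le a(f)\le2$. Lemma \ref{weil} and its proof are unchanged for $n=2g+2$. The lower bound for $\mcal{S}_2$ loses only the factor $1-q^{-1/2}$, so Theorem \ref{main} holds for $\mcal{P}_{2g+2}$ as well.
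\end{remark}

\begin{remark}[Doubling the constant]\label{double}
Fix an integer $m\ge1$, put $M=m^2+m$, and define $k_j$ with $\theta/M$ in place of $\theta$. For a packet $B$ of size $b$, replace its factor in \eqref{R} by
\[
\frac1{\sqrt{m+1}}\sum_{\substack{S\subseteq B\\ m^2\le|S|\le M}}\binom b{|S|}^{-1/2}\prod_{Q\in S}\chi_P(Q).
\]
The square of this factor is a sum over pairs $(S,S')$. The pairs with $S=S'$ have total weight $1$, and all pairs together have weight at most $(m+1)b^M$. The pairs differing by a single prime have total weight
\[
\frac2{m+1}\sum_{i=m^2+1}^{M}\sqrt{i(b-i+1)}\ge\frac{2m^2}{m+1}\sqrt b
\]
once $b$ is large. So \eqref{deg} and parts (i) and (ii) of Lemma \ref{res} remain true, with constants depending on $m$. In part (iii) the exponent is multiplied by $2m^2/((m+1)\sqrt M)$, which tends to $2$ as $m\to\infty$. Taking $m$ large and $\epsilon$ small gives the constant $\sqrt{2\ln q}$ of \cite{DL}.
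\end{remark}

\end{document}
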